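\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The ultraspherical Hardy inequality]
{The ultraspherical Hardy inequality\\ from Minkowski's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the fractional Hardy inequality for ultraspherical
expansions of Arenas, Ciaurri and Labarga. After a change of variable, the
function to be estimated is an average of dilates of a second function, whose
squared $L^2$ norm is the energy. Minkowski's inequality then gives the sharp
constant. The proof works for all $\lambda>-1/2$ and $0<\sigma<2\lambda+1$,
and it extends to Jacobi expansions.
\end{abstract}

\maketitle

\section{Introduction}

All functions are real valued. For $\lambda>-1/2$ let
$d\mu_\lambda=(1-x^2)^{\lambda-1/2}\,dx$ on $(-1,1)$. Let $\widehat u_n$,
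$n\ge0$, be the coefficients of $u\in L^2(\mu_\lambda)$ in the basis of
orthonormal polynomials of $\mu_\lambda$, that is, of normalized ultraspherical
polynomials. Put
\[
E(u)=\sum_{n=0}^\infty
\frac{\Gamma(n+\lambda+\frac{1+\sigma}2)}{\Gamma(n+\lambda+\frac{1-\sigma}2)}
\,\widehat u_n^{\,2},
\qquad
W(u)=\int_{-1}^1\frac{u(x)^2}{(1-x^2)^{\sigma/2}}\,d\mu_\lambda(x).
\]

\begin{theorem}\label{main}
Let $\lambda>-1/2$ and $0<\sigma<2\lambda+1$. For every
$u\in L^2(\mu_\lambda)$,
\begin{equation}\label{hardy}
Q_{\sigma,\lambda}\,W(u)\le E(u),
\qquad\text{where}\quad
Q_{\sigma,\lambda}=2^\sigma\,
\frac{\Gamma(\frac\lambda2+\frac{1+\sigma}4)^2}
     {\Gamma(\frac\lambda2+\frac{1-\sigma}4)^2}.
\end{equation}
\end{theorem}

The range of $\sigma$ cannot be enlarged, because $W(1)=\infty$ when
$\sigma\ge2\lambda+1$.

\subsection*{Previous results}
For $\lambda>0$ and $0<\sigma<1$, Theorem~\ref{main} is the main theorem of
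Arenas, Ciaurri and Labarga \cite[Theorem~1]{ACL}. In their notation,
$E(u)=\int uA_\sigma^\lambda u\,d\mu_\lambda$, and $H^\sigma_\lambda$ is the
space on which $E$ is finite. They also remark, without giving details, that the
constant is sharp and not attained.

Their proof adapts the ground state method of Frank, Lieb and Seiringer
\cite{FLS}. They first write $A^\lambda_\sigma$ as a singular integral operator.
This uses a subordination formula, the product formula for ultraspherical
polynomials, and estimates for the Poisson kernel. They then compute the action
of $A^\lambda_\sigma$ on a singular power of $1-x^2$ by Watson's ${}_3F_2$
summation. Finally they combine the two results in a ground state
representation. I know of no other published proof for general $\lambda$.

When $d=2\lambda+1$ is an integer, stereographic projection identifies
\eqref{hardy} with the radial case of the sharp fractional Hardy inequality on
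$\mathbb R^d$. That inequality is known for all $0<\sigma<d$; see Herbst
\cite{Herbst}, Beckner \cite{Beckner} and Yafaev \cite{Yafaev}. For general
$\lambda$ one could imitate the Mellin transform proof of the Euclidean result,
using Koelink's formulas \cite{Koelink}. That route needs the Fourier transform
of Jacobi polynomials, the orthogonality of continuous Hahn polynomials, and a
lower bound for a quotient of gamma functions of complex argument.

\subsection*{What is new}
The main contribution is the proof in Section~\ref{proof}. For polynomials it
uses only the definition and norm of the Jacobi polynomials, the beta integral,
a change of variable and Minkowski's inequality. Fatou's lemma gives the general
case. There is no kernel for $A^\lambda_\sigma$, no ground state, and no Fourier
or Mellin transform. The wider range of parameters requires no extra argument.

The last two sections are supplements. Section~\ref{sharp} proves sharpness and
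non-attainment, with an exact remainder. Section~\ref{jacobi} proves a sharp
inequality for Jacobi expansions, which appears to be new.

\subsection*{Sources of the ideas}
The separate ingredients are classical, and each is proved below.
Identity \eqref{bateman} is Bateman's fractional integral formula
\cite{Bateman}. The resulting orthogonality of fractional derivatives of Jacobi
functions is used in numerical analysis by Zayernouri and Karniadakis \cite{ZK}
and by Chen, Shen and Wang \cite{CSW}. Estimate \eqref{mink} is Hardy's
inequality for fractional integrals; see \cite[Theorems 319 and 329]{HLP}.
In the Euclidean setting, Rubin \cite{Rubin} factored radial Riesz potentials
into one-dimensional fractional integrals. Loss and Sloane \cite{LS} used a
fractional linear map to transfer a different fractional Hardy inequality from
the half-line to an interval.

\section{Proof of Theorem \ref{main}}\label{proof}

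For $p,q>0$ write
\[
\|f\|_{p,q}^2=\int_0^1f(t)^2\,t^{p-1}(1-t)^{q-1}\,dt.
\]
The orthogonal polynomials for this norm are the Jacobi polynomials
\begin{equation}\label{J}
J_n^{p,q}(t)=\sum_{k=0}^n(-1)^k\binom nk\,(n+p+q-1)_k\,\frac{t^k}{\Gamma(p+k)},
\end{equation}
where $(y)_k=y(y+1)\cdots(y+k-1)$. Their norms are
\begin{equation}\label{norm}
\|J_n^{p,q}\|_{p,q}^2=\kappa_n\,\frac{\Gamma(n+q)}{\Gamma(n+p)},
\qquad\text{where $\kappa_n>0$ depends only on $n$ and $p+q$.}
\end{equation}
These are the textbook formulas \cite[(4.21.2), (4.3.3)]{Szego}, in the
normalization $J_n^{p,q}(t)=n!\,P_n^{(p-1,q-1)}(1-2t)/\Gamma(n+p)$.%
\footnote{For completeness, here is a proof. Put $\ell=p+q$. The beta integral
and Vandermonde's identity give
\[
\int_0^1J_n^{p,q}(t)\,t^{p-1}(1-t)^{q+j-1}\,dt
=\Gamma(q+j)\sum_{k=0}^n(-1)^k\binom nk\frac{(n+\ell-1)_k}{\Gamma(\ell+j+k)}
=\frac{\Gamma(q+j)\,(j+1-n)_n}{\Gamma(\ell+j+n)}.
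\]
This vanishes for $j=0,\dots,n-1$, which is the orthogonality. The coefficient
of $(1-t)^n$ in $J_n^{p,q}$ is $(n+\ell-1)_n/\Gamma(n+p)$, so $j=n$ gives
\eqref{norm} with $\kappa_n=n!\,(n+\ell-1)_n/\Gamma(2n+\ell)$.}

Set
\[
s=\frac\sigma2,\qquad c=\lambda+\frac12,\qquad a=c-s,\qquad b=c+s,\qquad
K=\frac{\Gamma(a/2)}{\Gamma(b/2)}.
\]
The hypotheses say that $a>0$ and $s>0$. The multiplier in $E$ is
$\Gamma(n+b)/\Gamma(n+a)$, and $Q_{\sigma,\lambda}=2^{2s}K^{-2}$. For a function
$f$ on $(0,1)$ or on $(0,\infty)$, define
\[
Tf(t)=\frac1{\Gamma(s)}\int_0^1f(\rho t)\,\rho^{a-1}(1-\rho)^{s-1}\,d\rho .
\]

\subsection*{Step 1: the energy is a squared $L^2$ norm}
By the beta integral, $T$ maps $t^k/\Gamma(a+k)$ to $t^k/\Gamma(c+k)$. Since
$a+b=2c$, formula \eqref{J} gives
\begin{equation}\label{bateman}
TJ_n^{a,b}=J_n^{c,c}.
\end{equation}
Let $u$ be a polynomial. Define $v$, the numbers $\gamma_n$, and $f$ by
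\[
v(t)=u(1-2t)=\sum_n\gamma_nJ_n^{c,c}(t),\qquad f=\sum_n\gamma_nJ_n^{a,b}.
\]
Then $v=Tf$. The substitution $x=1-2t$ turns $(1-x^2)^{p-1}\,dx$ into
$2^{2p-1}t^{p-1}(1-t)^{p-1}\,dt$. Hence
$\widehat u_n^{\,2}=2^{2c-1}\kappa_n\gamma_n^2$ by \eqref{norm}. The pairs
$(a,b)$ and $(c,c)$ have the same $\kappa_n$, so
\begin{equation}\label{energy}
E(u)=2^{2c-1}\sum_n\kappa_n\frac{\Gamma(n+b)}{\Gamma(n+a)}\,\gamma_n^2
=2^{2c-1}\|f\|_{a,b}^2,
\qquad
W(u)=2^{2a-1}\|v\|_{a,a}^2 .
\end{equation}

\subsection*{Step 2: pass to the half-line}
For $z>0$ put $t=z/(1+z)$ and
\[
F(z)=(1+z)^{-c}f(t),\qquad V(z)=(1+z)^{-a}v(t).
\]
In the integral $v(t)=Tf(t)$, substitute $\rho=r(1+z)/(1+rz)$ with $0<r<1$. Then
\[
\rho t=\frac{rz}{1+rz},\qquad 1-\rho=\frac{1-r}{1+rz},\qquad
d\rho=\frac{1+z}{(1+rz)^2}\,dr .
\]
Since $a+s=c$, we get
\[
v(t)=\frac{(1+z)^a}{\Gamma(s)}\int_0^1
(1+rz)^{-c}f\Big(\frac{rz}{1+rz}\Big)\,r^{a-1}(1-r)^{s-1}\,dr,
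\]
which says that $V=TF$.

Let $\|\cdot\|$ be the norm of $X=L^2((0,\infty),z^{a-1}dz)$. From
\begin{equation}\label{measure}
t^{a-1}(1-t)^{q-1}\,dt=(1+z)^{-a-q}\,z^{a-1}\,dz,
\end{equation}
with $q=b$ and with $q=a$, we obtain $\|f\|_{a,b}=\|F\|$ and
$\|v\|_{a,a}=\|V\|$. So \eqref{energy} becomes
\begin{equation}\label{key}
E(u)=2^{2c-1}\|F\|^2,\qquad W(u)=2^{2a-1}\|TF\|^2 .
\end{equation}

\subsection*{Step 3: Minkowski's inequality}
Every $F\in X$ satisfies $\|F(r\,\cdot)\|=r^{-a/2}\|F\|$. Since $a/2+s=b/2$,
Minkowski's integral inequality gives
\begin{equation}\label{mink}
\|TF\|\le\frac{\|F\|}{\Gamma(s)}\int_0^1r^{a/2-1}(1-r)^{s-1}\,dr=K\|F\| .
\end{equation}
By \eqref{key}, $W(u)\le2^{-2s}K^2E(u)$. This is \eqref{hardy} for polynomials.

For general $u\in L^2(\mu_\lambda)$, let $u_N$ be the partial sums of its
expansion. Then $Q_{\sigma,\lambda}W(u_N)\le E(u_N)\le E(u)$. A subsequence of
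$(u_N)$ converges to $u$ almost everywhere, and Fatou's lemma gives
\eqref{hardy}. \qed

\section{Sharpness and the remainder}\label{sharp}

\begin{proposition}\label{best}
The constant in Theorem~\ref{main} is best possible. The inequality is strict
whenever $0<E(u)<\infty$.
\end{proposition}

\begin{proof}
The multipliers $\Gamma(n+b)/\Gamma(n+a)$ are positive and increase with $n$.
So $H=\{u\in L^2(\mu_\lambda):E(u)<\infty\}$ is a Hilbert space with norm
$E^{1/2}$, and polynomials are dense in it.

As $u$ runs over all polynomials, so does $f$. By \eqref{measure}, the map
$f\mapsto F$ is unitary from $L^2((0,1),t^{a-1}(1-t)^{b-1}dt)$ onto $X$. Hence
$u\mapsto F$ is a multiple of an isometry and has dense range, so it extends to
an isomorphism of $H$ onto $X$. By \eqref{hardy} and \eqref{mink}, $W$ is
continuous on $H$ and $T$ is continuous on $X$. Thus \eqref{key} holds for all
$u\in H$. It remains to show that $T$ has norm $K$ on $X$ and does not attain it.

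For $\varepsilon>0$ let
$G_\varepsilon(z)=z^{\varepsilon-a/2}\mathbf 1_{(0,1)}(z)$, which belongs to $X$.
The beta integral gives
\begin{equation}\label{test}
TG_\varepsilon(z)=\frac{\Gamma(a/2+\varepsilon)}{\Gamma(b/2+\varepsilon)}\,
G_\varepsilon(z)\qquad(0<z<1).
\end{equation}
So the norm of $T$ is at least this quotient, which tends to $K$ as
$\varepsilon\to0$. This proves sharpness.

Now put $F_r(z)=r^{a/2}F(rz)$, and let $\nu$ be the probability measure on
$(0,1)$ proportional to $r^{a/2-1}(1-r)^{s-1}\,dr$. Then $\|F_r\|=\|F\|$ and
$TF=K\int F_r\,d\nu(r)$. Expanding the square below and using \eqref{key}, we
obtain the exact remainder
\[
E(u)-Q_{\sigma,\lambda}W(u)
=2^{2c-2}\int_0^1\!\!\int_0^1\|F_r-F_{r'}\|^2\,d\nu(r)\,d\nu(r').
\]
If it vanishes, then $F_r=F_{r'}$ in $X$ for some $r<r'$. The function
$M(y)=\int_0^yF(z)^2z^{a-1}\,dz$ then satisfies $M(ry)=M(r'y)$ for all $y>0$.
Hence $M(y)=M((r/r')^ky)\to0$ as $k\to\infty$. So $F=0$, and therefore $u=0$.
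\end{proof}

\section{Jacobi expansions}\label{jacobi}

Let $d\mu_{\alpha,\beta}=(1-x)^\alpha(1+x)^\beta\,dx$ on $(-1,1)$. In this
section $\widehat u_n$ denotes the coefficients of $u$ in the orthonormal
polynomials of $\mu_{\alpha,\beta}$. Replacing $x$ by $-x$ if necessary, we may
assume that $\alpha\le\beta$.

\begin{theorem}
Let $-1<\alpha\le\beta$ and $0<s<\alpha+1$. For every
$u\in L^2(\mu_{\alpha,\beta})$,
\[
Q_{2s,\alpha+1/2}\int_{-1}^1\frac{u(x)^2}{(1-x^2)^{s}}\,d\mu_{\alpha,\beta}(x)
\le\sum_{n=0}^\infty
\frac{\Gamma(n+\alpha+1)\,\Gamma(n+\beta+1+s)}
     {\Gamma(n+\alpha+1-s)\,\Gamma(n+\beta+1)}\,\widehat u_n^{\,2}.
\]
The constant is best possible.
\end{theorem}

The case $\alpha=\beta$ is Theorem~\ref{main}. The multipliers on the right are
the eigenvalues of the fractional Sturm--Liouville operators in
\cite[Section~3]{CSW}.

\begin{proof}
Put $c=\alpha+1$ and $q=\beta+1$, and define $a$, $b$, $K$ and $T$ from $c$ and
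$s$ as before. Formula \eqref{J} gives $TJ_n^{a,q+s}=J_n^{c,q}$. For a
polynomial $u$ write
\[
v(t)=u(1-2t)=\sum_n\gamma_nJ_n^{c,q}(t),\qquad f=\sum_n\gamma_nJ_n^{a,q+s},
\]
so that $v=Tf$. By \eqref{norm}, the sum in the theorem equals
$2^{c+q-1}\|f\|_{a,q+s}^2$. The integral equals
$2^{c+q-1-2s}\|v\|_{a,q-s}^2$.

Define $F$ and $V$ as in Step~2, so that $V=TF$. By \eqref{measure},
$\|f\|_{a,q+s}=\|F\|_*$ and $\|v\|_{a,q-s}=\|V\|_*$, where
\[
\|G\|_*^2=\int_0^\infty G(z)^2\,(1+z)^{\alpha-\beta}\,z^{a-1}\,dz .
\]
The factor $(1+z)^{\alpha-\beta}$ is nonincreasing, so
$\|F(r\,\cdot)\|_*\le r^{-a/2}\|F\|_*$ for $0<r<1$. Hence \eqref{mink} holds for
$\|\cdot\|_*$. This proves the inequality for polynomials, with constant
$2^{2s}K^{-2}=Q_{2s,\alpha+1/2}$. Fatou's lemma extends it to all $u$.

As in Proposition~\ref{best}, the functions $F$ that come from polynomials are
dense in the $L^2$ space with norm $\|\cdot\|_*$. By \eqref{test}, the norm of
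$T$ on this space is at least $K$. So the constant is best possible.
\end{proof}

\end{document}
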